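\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\rmi{\mathrm{i}}
\newcommand\rmd{\mathrm{d}}
\newcommand\ve{\boldsymbol{e}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\LARGE\textbf{A Bertrand-type theorem for maximal super-integrability of
Hamiltonian systems with homogeneous potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small\textbf{Abstract.}
We study natural Hamiltonian systems with $n\geq2$ degrees of freedom whose
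potential is homogeneous of integer degree $k\neq0$ and has a Darboux point. The
known necessary conditions for maximal super-integrability allow every degree,
and for $|k|\geq3$ they leave infinite families of Hessian eigenvalues. We prove
that none of these families occurs. For $|k|\geq 3$ there are at most $2n-2$
independent first integrals meromorphic near the straight line solution, and
this bound is attained. For $k=-1,1,2$ the only maximally super-integrable
potentials are the Kepler potential, linear potentials and resonant oscillators.
Neither the potential nor the integrals are assumed algebraic, and nothing is
assumed about the Hessian. The proofs use the non-linear holonomy of the
straight line solution.}

\medskip
\noindent MSC 37J30, 70H06, 34M35

\section{Introduction}

A Hamiltonian system with $n$ degrees of freedom can have at most $2n-1$
independent first integrals. If it has that many, it is called maximally
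super-integrable. Among central forces such systems are exceptional, as
Bertrand's theorem \cite{Bertrand} shows. Our aim is to prove that they remain
exceptional when rotational symmetry is replaced by homogeneity.

We consider the Hamiltonian
\begin{equation}\label{eq:ham}
H=\tfrac12\,p\cdot p+V(q),\qquad q,p\in\C^n,\quad n\geq2,
\end{equation}
where $x\cdot y=\sum x_iy_i$. The potential $V$ is holomorphic on a connected
open set invariant under multiplication by $\C^\star$, and it is homogeneous of
degree $k\in\Z\setminus\{0\}$. We assume that this set contains a Darboux point,
that is, a vector $d\neq0$ with $V'(d)=d$. The set may be an arbitrarily thin
cone around $\C^\star d$. The more general condition $V'(d)=\gamma d$,
$\gamma\neq0$, is reduced to ours by rescaling time.

Fix $e\neq0$. The solutions $q=\varphi(t)d$, $\ddot\varphi=-\varphi^{k-1}$, give
the phase curve
\begin{equation}\label{eq:Gamma}
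\Gamma=\Bigl\{(\varphi d,\psi d)\;\Big|\;\varphi\neq0,\quad
\tfrac12\psi^2+\tfrac1k\varphi^k=e\Bigr\}.
\end{equation}
We call the system \emph{maximally super-integrable near $\Gamma$} if it has
$2n-1$ functionally independent first integrals which are meromorphic in a
connected neighbourhood of $\Gamma$. We do not require any of them to commute.

The variational equations along $\Gamma$ are
\begin{equation}\label{eq:ve}
\ddot x=-\varphi^{k-2}V''(d)\,x .
\end{equation}
The Hessian $V''(d)$ has the trivial eigenvalue $k-1$, with eigenvector $d$. We
denote the other eigenvalues by $\lambda_1,\dots,\lambda_{n-1}$, and put
\begin{equation}\label{eq:tau}
\tau(\lambda)=\frac1{2k}\sqrt{(k-2)^2+8k\lambda},\qquad\tau_i=\tau(\lambda_i).
\end{equation}
Morales-Ruiz and Ramis \cite{MR} listed the eigenvalues compatible with
Liouville integrability. Maciejewski, Przybylska and Yoshida \cite{MPY07,MPY08}
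determined which of them are compatible with maximal super-integrability.

\begin{theorem}[Maciejewski--Przybylska--Yoshida]\label{thm:mpy}
Let $V''(d)$ be diagonalisable and let the system be maximally super-integrable.
For $k=-2,-1,1,2$, each $\lambda_i$ equals $1-\rho_i^2$, $1$, $0$, $\rho_i^2$,
respectively, where $\rho_i\in\Q^\star$. For $|k|\geq3$, each $\tau_i$ belongs to
the table
\begin{equation}\label{eq:tab}
\begin{array}{c|l}
|k|&\tau\bmod\Z\\ \hline
3&1/2,\ \pm1/3,\ \pm1/4,\ \pm1/5,\ \pm2/5\\
4&1/2,\ \pm1/3\\
5&1/2,\ \pm1/3,\ \pm2/5\\
\geq6&1/2
\end{array}
\end{equation}
\end{theorem}

Table \eqref{eq:tab} consists of items 3--9 of the Morales--Ramis table, written
in terms of $\tau$. Theorem~\ref{thm:mpy} excludes no degree, and it restricts
only the second order jet of $V$ at $d$. Our main results are two theorems. The
first says that no entry of the table is realised.

\begin{theorem}\label{thm:big}
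If $|k|\geq3$, then system \eqref{eq:ham} has at most $2n-2$ functionally
independent first integrals meromorphic in a connected neighbourhood of
$\Gamma$. This bound is attained for all $n\geq 2$ and all such $k$.
\end{theorem}

The second replaces the conditions on eigenvalues by a complete list of
potentials.

\begin{theorem}\label{thm:small}
Let $k\in\{-1,1,2\}$. System \eqref{eq:ham} is maximally super-integrable near
$\Gamma$ if and only if one of the following holds:
\begin{enumerate}
\item $k=-1$ and $V=\alpha\,(q\cdot q)^{-1/2}$, with $\alpha\in\C^\star$;
\item $k=1$ and $V=d\cdot q$;
\item $k=2$ and, in suitable complex orthonormal coordinates,
$V=\frac12\sum_{i=1}^n\rho_i^2q_i^2$, with $\rho_i\in\Q^\star$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bertrand}
For $k\neq-2$, a potential which is maximally super-integrable near $\Gamma$ is
the Kepler potential, a linear potential or a resonant harmonic oscillator.
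\end{corollary}

\begin{remark}
The degree $-2$ is a true exception, and we do not treat it. It contains the
Calogero--Moser system \cite{Woj} and planar potentials with integrals of
arbitrarily high degree in the momenta \cite{MPY10}.
\end{remark}

\begin{remark}\label{rem:l}
Theorem~1.3 of \cite{MPY07} is stated for $n+l$ integrals, and for $|k|\geq3$ it
requires $l$ of the $\tau_i$ to be in table \eqref{eq:tab}. This is correct for
$l=n-1$, which is the case above and the only case when $n=2$. For $l\leq n-2$
it fails, as the first example of Section~\ref{sec:ex} shows. The reason is that
the Galois group of a direct sum of equations can be smaller than the product of
their groups. Partial integrability, for which see \cite{MP10,MPY12}, is not
considered here.
\end{remark}

To our knowledge, Theorem~\ref{thm:mpy} is the strongest general criterion
available so far. The closest non-linear results concern Liouville integrability
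and use the higher variational equations of \cite{MRS}. For $k=2$, Duval and
Maciejewski \cite{DM2} proved that an integrable potential is quadratic if its
frequencies at $d$ are linearly independent over $\Z$. Theorem~\ref{thm:small}
concerns the opposite, completely resonant, situation. For $|k|\geq3$ the same
authors studied the second variational equations \cite{DM3}. For $n=2$ and
$d\cdot d\neq0$, case 1 of Theorem~\ref{thm:small} is essentially contained in
Combot's classification \cite{Combot}. For potentials separable in Cartesian
coordinates, Grigoriev and Tsiganov \cite{GT} related super-integrable exponents
to Chebyshev's theorem on binomial differentials. The Chebyshev condition
$2/k\in\Z$ is also what has to be excluded in our Lemma~\ref{lem:rigid}.

Section~\ref{sec:basic} shows that maximal super-integrability makes the
holonomy group of $\Gamma$ finite. In Section~\ref{sec:red} we reduce the
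equations of motion to a system with a non-linear friction term. Finite holonomy
makes this system equivalent to its linear part. In Section~\ref{sec:op} we show
that, apart from resonant terms, such an equivalence can only be a change of
positions, which cannot remove the non-linear friction. This replaces the
evaluation of integrals of hypergeometric functions, and it handles all
eigenvalues at once. The theorems are proved in Section~\ref{sec:proofs}, and
examples are given in Section~\ref{sec:ex}. The Appendix contains two facts about
the hypergeometric equation.

\section{Basic facts about the holonomy group}\label{sec:basic}

Take $z_0\in\Gamma$ and a germ of hypersurface $\Sigma$ transversal to $\Gamma$
at $z_0$. Lifting a loop in $\Gamma$ to the neighbouring phase curves defines a
germ of biholomorphism of $(\Sigma,z_0)$. These germs form the holonomy group
$\Hol(\Gamma)$. Up to conjugation it does not depend on $z_0$ and $\Sigma$. The
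linear parts of its elements give the action of the monodromy group of
\eqref{eq:ve} on the space of solutions modulo the tangent solution
$\dot\varphi\, d$.

We use Ziglin's lemma \cite{Ziglin,Audin} in the following form. If
$F_1,\dots,F_m$ are functionally independent meromorphic germs at a point, then
there are $m$ polynomials in $F_1,\dots,F_m$ whose lowest order homogeneous terms
are algebraically independent. The next lemma is a standard consequence.

\begin{lemma}\label{lem:finite}
If the system is maximally super-integrable near $\Gamma$, then $\Hol(\Gamma)$
is finite.
\end{lemma}

\begin{proof}
The integrals restrict to independent meromorphic germs $F_1,\dots,F_{2n-1}$ on
$(\Sigma,z_0)\simeq(\C^{2n-1},0)$, invariant under $\Hol(\Gamma)$. By Ziglin's
lemma we may assume that their lowest order terms $f_1,\dots,f_{2n-1}$ are
algebraically independent. The linear part of an element of $\Hol(\Gamma)$
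preserves all $f_i$. So it is an automorphism of the finite field extension
$\C(\Sigma)\supset\C(f_1,\dots,f_{2n-1})$, where $\C(\Sigma)$ denotes the
rational functions on $\C^{2n-1}$. Hence there are finitely many linear parts.

Suppose that $h=\mathrm{id}+h_m+\cdots$ belongs to $\Hol(\Gamma)$, with $h_m$
homogeneous of degree $m\geq2$. From $F_i\circ h=F_i$ we get $\rmd f_i(h_m)=0$
for all $i$, so $h_m=0$. Thus an element is determined by its linear part.
\end{proof}

For $x\in\Q$, let $\den x$ be its denominator, that is, its order in $\Q/\Z$. Put
\[
a=1+\frac2k .
\]
For $|k|\geq3$ we have $a>0$ and $a\notin\Z$. Moreover, $\den(a/2)=6,4,10$ for
$|k|=3,4,5$, respectively, and $\den(a/2)\geq3$ for $|k|\geq6$. In no row of table
\eqref{eq:tab} does $\den(a/2)$ divide $\den\tau$. Therefore
\begin{equation}\label{eq:arith}
\tfrac a2+m\tau\notin\Z\qquad\text{for all $m\in\Z$ and all $\tau$ in table
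\eqref{eq:tab}.}
\end{equation}

\begin{lemma}\label{lem:lin}
Let $|k|\geq3$ and let $\Hol(\Gamma)$ be finite. Then there are orthonormal
coordinates in which $d=\delta\ve_n$, with $\delta\neq 0$, and
$V''(d)=\diag(\lambda_1,\dots,\lambda_{n-1},k-1)$. All $\tau_i$ belong to table
\eqref{eq:tab}.
\end{lemma}

\begin{proof}
Suppose that $d\cdot d=0$. The map $x\mapsto d\cdot x$ sends the solutions of
\eqref{eq:ve} onto those of $\ddot y=-(k-1)\varphi^{k-2}y$, and it annihilates the
tangent solution. So this scalar equation has finite monodromy. By
Lemma~\ref{lem:A1}, $\tau(k-1)=\pm(2-a/2)$ is then in the table, which contradicts
\eqref{eq:arith}.

Hence $\C^n=\C d\oplus d^\perp$, and the part of \eqref{eq:ve} with values in
$d^\perp$ has finite monodromy. By Lemma~\ref{lem:A1} all $\tau_i$ are in the
table, and by Lemma~\ref{lem:A2} the Hessian is diagonalisable on $d^\perp$. Its
eigenspaces are mutually orthogonal, hence non-degenerate, so they have
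orthonormal bases.
\end{proof}

\section{Reduced equations}\label{sec:red}

In this section and the next one we assume that $|k|\geq3$ and that
$\Hol(\Gamma)$ is finite. We use the coordinates of Lemma~\ref{lem:lin}.

Let $r$ be the branch of $\sqrt{q\cdot q}$ which equals $\delta\varphi$ on
$\Gamma$. Write
\[
q=r\omega,\qquad p=\dot r\,\omega+u,\qquad V=r^kU(\omega),\qquad
\omega\cdot\omega=1,\quad u\cdot\omega=0.
\]
Let $\nabla$ and $\grad$ be the covariant derivative and the gradient on the
complex unit sphere. The equations of motion are
\begin{equation}\label{eq:polar}
\dot\omega=\frac ur,\qquad \ddot r=\frac{u\cdot u-kV}{r},\qquad
\nabla_tu=-\frac{\dot r}{r}\,u-\frac Vr\grad\log U .
\end{equation}
In the spirit of McGehee's coordinates \cite{McGehee}, we introduce scale
invariant variables $c$, $\nu$, $\sigma$ and a new time $s$:
\[
w^2=u\cdot u+2V,\quad c=\frac{\dot r}{w},\quad \nu=\frac uw,\quad
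\sigma=\nu\cdot\nu,\quad \frac{\rmd s}{\rmd t}=\frac{kw}{2r}(1-a\sigma).
\]
On $\Gamma$ we have $\sigma=0$ and $w^2=2\delta^2\varphi^k/k\neq0$. From now on, a
prime on a function of time means $\rmd/\rmd s$. As coordinates on the sphere we
take $\theta=(\omega_1,\dots,\omega_{n-1})$, and we put $v=\theta'$. A subscript on
a power series denotes its homogeneous part of that degree, and a superscript
denotes a component.

\begin{lemma}\label{lem:red}
Near $\Gamma$ the equations of motion imply
\begin{equation}\label{eq:red}
c'=-(1+c^2),\qquad
\theta''+ac\,\theta'+\Lambda\theta=\Phi(\theta,\theta')+c\,\Psi(\theta,\theta').
\end{equation}
Here $\Lambda=\diag(\Lambda_1,\dots,\Lambda_{n-1})$, with
$\Lambda_i=2(\lambda_i-1)/k=\tau_i^2-a^2/4$. The holomorphic germs $\Phi$ and
$\Psi$ do not depend on $c$, vanish at least to second order, and satisfy
\begin{align}
\Phi_2&=-\partial W_3(\theta)\quad\text{for a cubic form $W_3$},\label{eq:Phi2}\\
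\Phi_3&=-(v\cdot v)\theta-\tfrac{k^2}4\bigl[(2a-1)(v\cdot v)\Lambda\theta
+2a(v\cdot\Lambda\theta)v\bigr]+(\text{terms without }v),\label{eq:Phi3}\\
\Psi&=-a\,g(y)\,v,\qquad
y=\tfrac{k^2}4\Bigl(v\cdot v+\frac{(\theta\cdot v)^2}{1-\theta\cdot\theta}\Bigr),
\label{eq:Psi}
\end{align}
where
\begin{equation}\label{eq:g}
g(y)=(3a-1)y-a(1+a)y^2+2a^2(1+a)y^3+O(y^4).
\end{equation}
\end{lemma}

\begin{proof}
Since $2V=w^2(1-\sigma)$, the second equation in \eqref{eq:polar} reads
$\ddot r=-kw^2(1-a\sigma)/(2r)$. Thus $(\dot r)'=-w$. As $\dot r^2+w^2=2H$ is
constant, $w'=\dot r=cw$, and so $c'=-(1+c^2)$.

Put $W=(2/k^2)\log U$. The other two equations in \eqref{eq:polar} become
\[
\omega'=\frac2k\,\frac{\nu}{1-a\sigma},\qquad
\nabla_s\nu=-\frac{1-\sigma}{1-a\sigma}\Bigl(ac\,\nu+\frac k2\grad W\Bigr).
\]
Differentiating the first of them and using the second, we obtain
\begin{equation}\label{eq:omega}
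\begin{split}
\nabla_s\omega'={}&-ac\,\frac{(1-\sigma)(1+a\sigma)}{(1-a\sigma)^2}\,\omega'\\
&-\frac{1-\sigma}{(1-a\sigma)^2}\Bigl[\grad W+\frac{ak^2}{2}(1-a\sigma)
(\omega'\cdot\grad W)\,\omega'\Bigr].
\end{split}
\end{equation}
We have $y=\frac{k^2}{4}\omega'\cdot\omega'=\sigma/(1-a\sigma)^2$, so
$\sigma=y-2ay^2+O(y^3)$. Moreover,
\begin{align*}
\frac{(1-\sigma)(1+a\sigma)}{(1-a\sigma)^2}&=1+y\bigl[3a-1-a(1+a)\sigma\bigr]=:1+g(y),\\
\frac{1-\sigma}{(1-a\sigma)^2}&=1+(2a-1)y+O(y^2).
\end{align*}
This gives \eqref{eq:g}. Taylor's formula at $d$ gives
\[
V(\delta\omega)=\delta^2\Bigl[\frac1k+\frac12\sum_i(\lambda_i-1)\theta_i^2+\cdots\Bigr],
\]
whence $W=\mathrm{const}+\frac12\theta\cdot\Lambda\theta+W_3+\cdots$. The first
$n-1$ components of $\nabla_s\omega'$ are $\theta''+(\omega'\cdot\omega')\theta$,
and those of $\grad W$ are $\partial W-(\theta\cdot\partial W)\theta$, where
$\partial=\partial/\partial\theta$. Inserting these into \eqref{eq:omega} gives the
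remaining statements.
\end{proof}

The linear part of \eqref{eq:red} is $\xi'=\eta$, $\eta'=-ac\,\eta-\Lambda\xi$.
Differentiation along its solutions is the operator
\begin{equation}\label{eq:D}
D=\eta\cdot\partial_\xi-(ac\,\eta+\Lambda\xi)\cdot\partial_\eta-(1+c^2)\partial_c .
\end{equation}
We put
\[
L_j=D^2+acD+\Lambda_j,\qquad \mathcal R=\C\bigl[c,(1+c^2)^{-1}\bigr].
\]

\begin{lemma}\label{lem:A}
There is a series $A=\xi+A_2+A_3+\cdots$ in $(\xi,\eta)$, with coefficients in
$\mathcal R^{n-1}$, such that
\begin{equation}\label{eq:A}
L_jA^j=\Phi^j(A,DA)+c\,\Psi^j(A,DA),\qquad 1\leq j\leq n-1.
\end{equation}
\end{lemma}

\begin{proof}
Regard \eqref{eq:red} as a system for $(\theta,v)$ with independent variable
$c\in X=\C\setminus\{\pm\rmi\}$. For a path $\gamma$ in $X$ starting at a base point
$c_\ast$, let $h_\gamma$ be the germ of the transport along $\gamma$ near the zero
solution. Let $\bar h_\gamma$ be its linear part. The germs attached to loops form
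a group $G$.

We first show that $G$ is finite. Let $\widehat\Gamma$ be a component of the
double covering of $\Gamma$ on which $w$ is defined. There $1+c^2=ke/\varphi^k$, so
$c:\widehat\Gamma\to X$ is a finite unramified covering. Near every point of
$\widehat\Gamma$, the functions $(\theta,v,c)$ are local coordinates on the level
$H=\delta^2e\neq 0$. Indeed, they determine $\nu$, then $w$ from $w^2(1+c^2)=2H$,
and then $r$ from $2r^kU=w^2(1-\sigma)$. Hence, if a loop $\gamma$ lifts to a loop
in $\widehat\Gamma$, then $h_\gamma$ is the restriction of an element of
$\Hol(\Gamma)$ to this level. Such loops form a subgroup of finite index in
$\pi_1(X)$, so $G$ is finite.

Now we apply the usual averaging. The germ
$\chi=|G|^{-1}\sum_{h\in G}\bar h^{-1}\circ h$ is tangent to the identity, and
$\chi\circ h=\bar h\circ\chi$ for $h\in G$. Therefore
$h_\gamma\circ\chi^{-1}\circ\bar h_\gamma^{-1}$ depends only on the end point $c$
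of $\gamma$. This family of maps is tangent to the identity and sends solutions
of the linear system to solutions of \eqref{eq:red}. If $A$ is its
$\theta$-component, then $DA$ is its $v$-component, and \eqref{eq:A} holds.

The Taylor coefficients of $A$ are single-valued and holomorphic on $X$. The
linear equations
\[
(1+c^2)^2\xi_{cc}+(2-a)c(1+c^2)\xi_c+\Lambda\xi=0
\]
are Fuchsian. The Taylor coefficients of $h_\gamma$ are obtained from their
solutions and from rational functions by variation of constants, so they grow at
most like powers at $\pm\rmi$ and $\infty$. The same then holds for the
coefficients of $A$, which therefore belong to $\mathcal R$.
\end{proof}

\section{The operators $L_j$}\label{sec:op}

A polynomial in $(\xi,\eta)$ is of \emph{type} $(i_1,\dots,i_m)$ if each of its
monomials is a product $x_1\cdots x_m$ with $x_l\in\{\xi_{i_l},\eta_{i_l}\}$. The
operators $D$ and $L_j$ preserve types. We call the list $(i_1,\dots,i_m;j)$
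\emph{resonant} if, for some choice of signs,
\begin{equation}\label{eq:res}
(m-1)\frac a2\pm\tau_{i_1}\pm\dots\pm\tau_{i_m}\pm\tau_j\in2\Z .
\end{equation}
We write $(i^m;j)$ when all $m$ indices are equal to $i$. The following lemma is
the main step of the paper.

\begin{lemma}\label{lem:rigid}
Let $(i_1,\dots,i_m;j)$ be non-resonant, and let $B\in\mathcal R[\xi,\eta]$ be of
type $(i_1,\dots,i_m)$. Assume that $L_jB=S_0+cS_1$, where $S_0$ and $S_1$ do not
depend on $c$. Then $B=\beta\,\xi_{i_1}\cdots\xi_{i_m}$ with $\beta\in\C$, and
\begin{equation}\label{eq:S}
S_1=0,\qquad
S_0=(\eta\cdot\partial_\xi)^2B-(\Lambda\xi)\cdot\partial_\xi B+\Lambda_jB .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $B$ has a pole of order $N\geq1$ at $c_0=\pm\rmi$, with leading
coefficient $B_0(\xi,\eta)\neq0$. On leading coefficients, $D$ acts as $D_0+2Nc_0$,
where
\[
D_0=\eta\cdot\partial_\xi-(ac_0\eta+\Lambda\xi)\cdot\partial_\eta .
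\]
Put $P_l(x)=x^2+ac_0x+\Lambda_l$. Since $L_jB$ has no pole, $P_j(D_0+2Nc_0)B_0=0$.

The roots of $P_l$ are $c_0(-a/2\pm\tau_l)$, and they are the eigenvalues of $D_0$
on the span of $\xi_l,\eta_l$. As $D_0$ is a derivation, its eigenvalues on
polynomials of our type are $c_0(-ma/2\pm\tau_{i_1}\pm\dots\pm\tau_{i_m})$. Thus,
for some signs,
\[
-m\frac a2\pm\tau_{i_1}\pm\dots\pm\tau_{i_m}+2N=-\frac a2\pm\tau_j .
\]
This is a resonance. Hence $B$ is a polynomial in $c$.

Assume $B\neq 0$ and let $N\geq0$ now be its degree in $c$. Write its leading
coefficient as $\sum_lB_l$, where $B_l$ has degree $l$ in $\eta$. The operator $D$
raises the degree in $c$ by at most one, and
\[
D(c^NB_l)=-(N+al)\,c^{N+1}B_l+\text{lower powers of }c .
\]
So the coefficient of $c^{N+2}$ in $L_jB$ is
\[
\sum_l(N+al)\bigl(N+1+a(l-1)\bigr)B_l ,
\]
and it must vanish. The second factor is positive for $l\geq1$ because $a>0$. It
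is non-zero for $l=0$ because $a\notin\Z$. The first factor vanishes only for
$N=l=0$. Thus $B$ depends on $\xi$ alone. For such $B$ the terms with $c$ in $D^2B$
and in $acDB$ cancel, and we obtain \eqref{eq:S}.
\end{proof}

\begin{corollary}\label{cor:two}
If $(i,i';j)$ is non-resonant for every $j$, then $A_2$ has no terms of type
$(i,i')$, and $\partial_i\partial_{i'}\partial_jW_3=0$ for every $j$.
\end{corollary}

\begin{proof}
The quadratic part of \eqref{eq:A} is $L_jA_2^j=-\partial_jW_3(\xi)$. By
Lemma~\ref{lem:rigid}, the part of $A_2^j$ of type $(i,i')$ is
$\beta\xi_i\xi_{i'}$. The right-hand side does not contain $\eta$, so \eqref{eq:S}
gives $\beta=0$. Then the part of $\partial_jW_3$ of this type vanishes too.
\end{proof}

It remains to find a direction without resonances of low order. We use the
decomposition of $\Q/\Z$ into primary components, and we speak of the
$2$-component and the $3$-component of a rational number.

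\begin{lemma}\label{lem:choice}
Choose $i$ so that $\den\tau_i$ is the first of the numbers $2,5,3,4$ which occurs
among $\den\tau_1,\dots,\den\tau_{n-1}$. Then $(i^3;i)$ and all $(i^2;j)$ are
non-resonant.
\end{lemma}

\begin{proof}
A resonance of $(i^3;i)$ means $a+2m\tau_i\in2\Z$ for some integer $m$, contrary to
\eqref{eq:arith}. A resonance of $(i^2;j)$ implies
\[
\tfrac a2+2m\tau_i\pm\tau_j\in\Z\qquad\text{for some }m\in\Z .
\]
If $\den\tau_i=2$, this again contradicts \eqref{eq:arith}.

If $\den\tau_i$ is odd, then $|k|\leq5$ and $\den\tau_j\neq2$. The $2$-components of
$a/2$ and $\tau_j$ would have to be of the same order. For $|k|=3,5$ the first has
order $2$, and the second has order $1$ or $4$. For $|k|=4$ the first has order $4$,
and the second is trivial.

If $\den\tau_i=4$, then $|k|=3$ and $\den\tau_j=4$, so the $3$-component of $a/2$
cannot cancel.
\end{proof}

\section{Proofs of Theorems~\ref{thm:big} and~\ref{thm:small}}\label{sec:proofs}

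\begin{proof}[Proof of Theorem~\ref{thm:big}]
The bound is attained by the first example of Section~\ref{sec:ex}. To prove the
bound, by Lemma~\ref{lem:finite} it is enough to show that $\Hol(\Gamma)$ is
infinite. Suppose that it is finite. Take $A$ from Lemma~\ref{lem:A} and $i$ from
Lemma~\ref{lem:choice}.

Let $\Pi$ be the plane on which $\xi_j=\eta_j=0$ for $j\neq i$. We use the same
letter for the corresponding plane in the variables $(\theta,v)$. Restriction to
$\Pi$ commutes with $D$, and it selects the terms of type $(i^m)$. By
Corollary~\ref{cor:two} and \eqref{eq:Phi2},
\begin{equation}\label{eq:zero}
A_2|_\Pi=0,\qquad \rmd\Phi_2^i=0\ \text{ at all points of }\Pi .
\end{equation}
The second statement holds because $\Phi_2$ is a gradient, so that
$\partial_j\Phi^i_2=-\theta_i\,\partial_i^2\partial_jW_3$ on $\Pi$.

Call $A_m^j$, $m\geq2$, \emph{positional} if its restriction to $\Pi$ is a constant
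multiple of $\xi_i^m$. Then, on $\Pi$, both $A_m^j$ and $DA_m^j$ are independent of
$c$ and vanish for $\xi_i=0$.

Consider the terms of degree $m$ in the $j$-th equation \eqref{eq:A}, restricted
to $\Pi$. Suppose that, apart from $A_1=\xi$, only positional terms contribute to
the right-hand side. Then this side has the form $S_0+cS_1$ with $S_0,S_1$
independent of $c$. If, in addition, $(i^m;j)$ is non-resonant, then
Lemma~\ref{lem:rigid} has two consequences.
\begin{itemize}
\item[(P)] The term $A_m^j$ is positional.
\item[(Z)] If $j=i$, then the coefficient of $\eta_i^m$ in
$\eta_i\,g(k^2\eta_i^2/4)$ is zero.
\end{itemize}
To obtain (Z), put $\xi_i=0$ in $S_1=0$ and use \eqref{eq:Psi}.

\smallskip
\emph{The case $k\neq-3$.} Since $A_2|_\Pi=0$ and $(i^3;i)$ is non-resonant, (Z)
applies with $m=3$. By \eqref{eq:g} it gives $3a-1=0$. But $3a-1=2(k+3)/k\neq0$,
a contradiction.

\smallskip
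\emph{The case $k=-3$.} Now $a=1/3$, the first term in \eqref{eq:res} is
$(m-1)/6$, and
\[
g(y)=-\tfrac49y^2+\tfrac8{27}y^3+O(y^4).
\]
So $\Psi$ begins in degree five, and (Z) is false both for $m=5$ and for $m=7$. If
$\den\tau_i=3$, then by the choice of $i$ all denominators are $3$ or $4$. Hence
the following three cases cover all possibilities. In each of them $b$ and $b'$
denote integers.

\smallskip
(a) \emph{$\den\tau_i\neq3$.} A resonance of $(i^3;j)$ implies
$\frac13+b\tau_i\pm\tau_j\in\Z$ with $b\in\{\pm1,\pm3\}$. The $3$-component forces
$\den\tau_j=3$. But $\den(b\tau_i)=\den\tau_i$ is prime to $3$ and greater than one,
so $b\tau_i$ cannot cancel. Thus all $(i^3;j)$ are non-resonant, and $A_3$ is
positional by (P).

The list $(i^5;i)$ is non-resonant too, because $\frac23+b\tau_i\notin\Z$. In
degree five of the $i$-th equation, $A_4$ could enter only through $\rmd\Phi_2^i$,
which vanishes by \eqref{eq:zero}. So (Z) applies with $m=5$, a contradiction.

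\smallskip
(b) \emph{$\den\tau_i=3$, and $\den\tau_j=4$ for all $j\neq i$.} This includes
$n=2$ with $\den\tau_1=3$. For $j\neq i$ every list $(i^m;j)$ is non-resonant,
because the $2$-component of $\tau_j$ has order $4$ and that of $(m-1)/6$ has order
at most $2$. The list $(i^3;i)$ is non-resonant by Lemma~\ref{lem:choice}. So are
$(i^4;i)$ and $(i^7;i)$, since a resonance of either would give
$\frac12+b\tau_i\in\Z$.

By (P), $A_3$ is positional. Let $A_3^i|_\Pi=\beta\xi_i^3$. We substitute
$\theta_i=\tilde\theta_i+\beta\tilde\theta_i^3$ and keep the other coordinates. The
new system again has the form \eqref{eq:red}, with the same $\Lambda$ and $\Phi_2$.
It still has $\Psi=-ag(y)v$, where $y$ is the old function written in the new
variables, so $y$ is unchanged at $\theta=0$. The series $A$ is transformed into a
solution of the new equations \eqref{eq:A}, with the same $A_1$ and $A_2$ and with
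$A_3^i|_\Pi=0$. Thus \eqref{eq:zero}, (P) and (Z) remain valid, and we drop the
tildes. Degree three of the $i$-th equation now gives
\begin{equation}\label{eq:zero3}
\Phi_3^i|_\Pi=0 .
\end{equation}

Applying (P) with $m=4$, we see that $A_4$ is positional. Applying it with $m=5$,
we see that $A_5^j$ is positional for $j\neq i$. Consider degree seven of the $i$-th
equation on $\Pi$. The only terms not known to be positional which could enter
its right-hand side are $A_6$ and $A_5^i$. The term $A_6$ enters only through
$\rmd\Phi_2^i$, which vanishes. The term $A_5^i$ enters only in a product with $A_2$,
which vanishes, and through the derivatives of $\Phi_3^i$ in directions tangent to
$\Pi$, which vanish by \eqref{eq:zero3}. So (Z) applies with $m=7$, a contradiction.

\smallskip
(c) \emph{$\den\tau_i=\den\tau_j=3$ for some $j\neq i$.} For every $l$, the lists
$(i,j;l)$ and $(j,j;l)$ are non-resonant. Indeed, the $2$-component of $1/6$ has
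order $2$, and that of $\tau_l$ has order $1$ or $4$. By Corollary~\ref{cor:two},
$A_2$ has no terms of types $(i,j)$ and $(j,j)$. The list $(i,j,j;i)$ is also
non-resonant, because a resonance would give $\frac16+b\tau_i+b'\tau_j\in\Z$.

Therefore the part of $A_3^i$ of type $(i,j,j)$ is $\beta\xi_i\xi_j^2$, and
\eqref{eq:S} holds with $S_0$ equal to the part of $\Phi_3^i$ of this type. We
compare the terms containing $\eta$, using \eqref{eq:Phi3} with $k^2/4=9/4$ and
$a=1/3$:
\[
2\beta\,\xi_i\eta_j^2+4\beta\,\xi_j\eta_i\eta_j
=\bigl(\tfrac34\Lambda_i-1\bigr)\xi_i\eta_j^2-\tfrac32\Lambda_j\,\xi_j\eta_i\eta_j .
\]
It follows that $\Lambda_i+\Lambda_j=4/3$. Since $\Lambda_l=\tau_l^2-1/36$, this
means
\[
(3\tau_i)^2+(3\tau_j)^2=\tfrac{25}2 .
\]
This is impossible, because $3\tau_i$ and $3\tau_j$ are integers.
\end{proof}

For Theorem~\ref{thm:small} we need only one loop, in the region where the motion
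is almost free. The next lemma does not use Sections~\ref{sec:red}
and~\ref{sec:op}.

\begin{lemma}\label{lem:free}
Let $\Hol(\Gamma)$ be finite. If $k\geq1$, then $V$ is a polynomial. If $k=-1$,
then $V'(q)$ is parallel to $q$ for $q$ near $d$.
\end{lemma}

\begin{proof}
Choose a linear form $\ell$ with $\ell(d)=1$, and $\psi_0$ with $\psi_0^2=2e$. Put
$q=\varepsilon Q$ and $\mu=\varepsilon^k$, and take $\zeta=\ell(Q)$ as the
independent variable. Then
\[
\frac{\rmd Q}{\rmd\zeta}=\frac{p}{\ell(p)},\qquad
\frac{\rmd p}{\rmd\zeta}=-\mu\,\frac{V'(Q)}{\ell(p)},\qquad
\frac{\rmd(Q\wedge p)}{\rmd\zeta}=-\mu\,\frac{Q\wedge V'(Q)}{\ell(p)} .
\]
Let $h_\mu$ be the return map of the section $\ell(Q)=1$ along the circle
$|\zeta|=1$. It is holomorphic in $(Q,p,\mu)$ near $(d,\psi_0d,0)$, and
$h_0=\mathrm{id}$.

For small $\mu\neq0$ the circle lifts to a loop in $\Gamma$, on which $\psi$ stays
close to $\psi_0$. The germ of $h_\mu$ at the corresponding point is the holonomy
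of this loop. Hence $h_\mu^M=\mathrm{id}$ with $M=|\Hol(\Gamma)|$. By analyticity
this holds in a fixed neighbourhood of $(d,\psi_0d)$. Differentiating at $\mu=0$,
we get $\partial_\mu h_\mu|_{\mu=0}=0$.

For $\mu=0$ the solutions are $Q=\zeta x+b$, with $\ell(x)=1$ and $\ell(b)=0$.
Consequently, for all such $x$ near $d$ and $b$ near $0$,
\[
\oint V'(\zeta x+b)\,\rmd\zeta=0,\qquad
\oint(\zeta x+b)\wedge V'(\zeta x+b)\,\rmd\zeta=0 .
\]
By homogeneity,
\[
V'(\zeta x+b)=\sum_{m\geq0}\frac{\zeta^{k-1-m}}{m!}(b\cdot\partial_x)^mV'(x).
\]
For $k\geq1$, the first integral gives $(b\cdot\partial_x)^kV'(x)=0$. So on the
hyperplane $\ell=1$, near $d$, the map $V'$ is a polynomial of degree at most
$k-1$. Being homogeneous of degree $k-1$, it is a polynomial in $q$, and so is
$V=q\cdot V'/k$. For $k=-1$, the second integral with $b=0$ gives
$x\wedge V'(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
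Assume maximal super-integrability. Then $\Hol(\Gamma)$ is finite, of order $M$
say, and Lemma~\ref{lem:free} applies.

Let $k=-1$. Near $d$ we have $V'=f(q)\,q$, and Euler's identity gives
$V=-f\,(q\cdot q)$. So the gradient $2V\bigl(V+f\,(q\cdot q)\bigr)q$ of
$(q\cdot q)V^2$ vanishes. As $V\not\equiv0$, we obtain case 1.

Let $k=1$. Then $V$ is linear, and $V'(d)=d$ gives case 2.

Let $k=2$. Then $V=\frac12q\cdot Sq$ with $S$ symmetric, and the equations of
motion are $\dot z=Kz$, where $K(q,p)=(p,-Sq)$. The motion on $\Gamma$ has period
$2\pi$. So for $z_0\in\Gamma$, the range of $T=\exp(2\pi MK)-\mathrm{id}$ is
contained in the line spanned by $Kz_0$. This range is invariant under $K$. The
line is not invariant, because $Kz_0=(\psi d,-\varphi d)$ and
$K^2z_0=-(\varphi d,\psi d)$ are independent for $\varphi^2+\psi^2=2e\neq0$.
Hence $T=0$, and $K$ is diagonalisable with eigenvalues in $\rmi\Q$. Since
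$K^2=-\diag(S,S)$ and $\ker K^2=\ker K$, the matrix $S$ is diagonalisable and
invertible, and its eigenvalues are squares of rational numbers. This is case 3.

Conversely, in case 1 the energy, the angular momenta and the Runge--Lenz vector
contain $2n-1$ independent integrals. In case 2, choose a linear form $\ell$ with
$\ell(d)=1$. The flow $(q+tp-\frac12t^2d,\;p-td)$, evaluated at $t=\ell(p)$, is a
polynomial projection onto the hyperplane $\ell(p)=0$ which is constant on orbits.
Its components give $2n-1$ independent integrals. In case 3, put
$z_j^\pm=p_j\pm\rmi\rho_jq_j$, and take a positive integer $N$ with all
$N\rho_j\in\Z$. The $n$ functions $z_j^+z_j^-$ and the $n-1$ functions
$(z_j^+)^{N\rho_1}/(z_1^+)^{N\rho_j}$, $j\geq2$, are independent rational
integrals.
\end{proof}

\section{Examples}\label{sec:ex}

We begin with the potential
\[
V=\frac1k\,q_n^k,\qquad d=\ve_n,\qquad |k|\geq3 .
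\]
It has the $2n-2$ independent rational first integrals
\[
H,\qquad p_1,\dots,p_{n-1},\qquad q_1p_j-q_jp_1\quad(1<j<n),
\]
and the first $n$ of them commute. So the bound in Theorem~\ref{thm:big} is
attained. All non-trivial eigenvalues are zero, and $\tau(0)=\pm(1-a/2)$ is not in
table \eqref{eq:tab}, by \eqref{eq:arith}. Thus $n+l$ integrals with $l\leq n-2$
neither restrict the degree nor force any eigenvalue into the table, as claimed
in Remark~\ref{rem:l}.

The second example shows that Theorem~\ref{thm:mpy} cannot decide the question,
even if all Darboux points are used. Let
\[
V=\frac{(r+q_n)^{k+1}}{r},\qquad r^2=q\cdot q,\qquad |k|\geq3 .
\]
For $n=2$ this potential separates in parabolic coordinates, so it is integrable
in the Liouville sense. Here $U=(1+\omega_n)^{k+1}$, and $\omega=\ve_n$ is the only
critical point of $U$ with a finite non-zero value. The expansion
\[
\log U=\mathrm{const}-\frac{k+1}4\,\theta\cdot\theta+\cdots
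\]
gives $\lambda_i=(k-1)/(2k)$ and $\tau_i=\pm1/2$ for all $i$. Hence the conditions
of Theorem~\ref{thm:mpy} hold at every Darboux point. Since $U$ is even in
$\theta$, we have $\Phi_2=0$, so the quadratic terms of \eqref{eq:red} give no
obstruction either. Nevertheless, by Theorem~\ref{thm:big} the system is not
maximally super-integrable. For $k\neq-3$ our proof detects this in degree three,
which is thus the lowest possible degree.

Finally, let $V\not\equiv0$ be real analytic on $\R^n\setminus\{0\}$ and
positively homogeneous of integer degree $k\neq0,-2$. At a point $\omega_0$ where
$|V|$ attains its maximum on the unit sphere, we have
$V'(\omega_0)=kV(\omega_0)\omega_0\neq0$. By homogeneity, the germ of $V$ at
$\omega_0$ extends holomorphically to a cone around $\C^\star\omega_0$. So a
Darboux point always exists, and Corollary~\ref{cor:bertrand} applies to the
corresponding curve $\Gamma$. For $V=\alpha r^k$ it singles out Bertrand's
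exponents $k=-1$ and $k=2$, in every dimension. It also shows that no non-zero
real homogeneous polynomial of degree at least three admits $2n-1$ independent
meromorphic first integrals.

\appendix
\section{Appendix}

Yoshida's substitution $z=\varphi^k/(ke)$, see \cite{Yoshida}, transforms the
equation
\begin{equation}\label{eq:scalar}
\ddot y=-\lambda\varphi^{k-2}y
\end{equation}
into the hypergeometric equation
\begin{equation}\label{eq:hyp}
z(1-z)y_{zz}+\Bigl(\frac{k-1}k-\frac{3k-2}{2k}z\Bigr)y_z+\frac\lambda{2k}y=0 .
\end{equation}
Its exponent differences at $0$, $1$ and $\infty$ are $1/k$, $1/2$ and
$\tau(\lambda)$. The map $z$ has finite degree on $\Gamma$. So \eqref{eq:scalar} has
finite monodromy on $\Gamma$ exactly when \eqref{eq:hyp} has finite monodromy, and
the same is true for systems. The following lemma is the specialisation of
Schwarz's list to \eqref{eq:hyp}; see \cite[Corollary~4.2]{MPY07} or
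\cite[Table~1]{DM1}.

\begin{lemma}\label{lem:A1}
For $|k|\geq3$, equation \eqref{eq:scalar} has finite monodromy if and only if
$\tau(\lambda)$ belongs to table \eqref{eq:tab}.
\end{lemma}

Jordan blocks are studied in depth in \cite{DM1}. We need only a simple fact.

\begin{lemma}\label{lem:A2}
Suppose that a matrix $S$ has a non-trivial Jordan block with eigenvalue
$\lambda_0$, and that $\tau(\lambda_0)\notin\Z$. Then
$\ddot x=-\varphi^{k-2}Sx$ has infinite monodromy.
\end{lemma}

\begin{proof}
For $\lambda$ near $\lambda_0$, equation \eqref{eq:hyp} has at infinity a solution
\[
y(z,\lambda)=z^{-\kappa(\lambda)}\bigl(1+O(1/z)\bigr),\qquad
\kappa(\lambda)=\frac{k-2}{4k}+\frac{\tau(\lambda)}2,
\]
which is holomorphic in $\lambda$. Take vectors $u_1\neq0$ and $u_2$ with
$Su_1=\lambda_0u_1$ and $Su_2=\lambda_0u_2+u_1$. Then
$x=y\,u_2+(\partial_\lambda y)\,u_1$, evaluated at $\lambda=\lambda_0$, is a
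solution. It contains the term $-(\rmd\kappa/\rmd\lambda)\,y\log z\;u_1$, and
$\rmd\kappa/\rmd\lambda=1/(2k\tau)\neq0$. So it has infinitely many branches.
\end{proof}

\end{document}
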